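\documentclass[oneside,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\AKh}{AKh}
\DeclareMathOperator{\wrap}{wrap}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\numberwithin{equation}{section}

\title{Wrapping Numbers and Tangle Replacement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The wrapping number of an annular link bounds the annular degree of its Kauffman bracket and of its annular Khovanov homology. The first bound is not always attained, and Grigsby conjectured that the second one is. We do not settle this conjecture, but we show that counterexamples to either statement are rare. Every annular link is one crossing change away from a link with the same wrapping number which attains both bounds, and random annular plats attain both bounds. We also prove an analogue of Gabai's Dehn filling theorem: under rational tangle replacement, the degree of annular Khovanov homology drops for at most one slope.
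\end{abstract}

\maketitle

\section{Introduction}

Asaeda, Przytycki and Sikora \cite{APS} extended Khovanov homology to links in the solid torus. The resulting group $\AKh(L)$ carries an annular grading, and it categorifies the Kauffman bracket $\langle L\rangle\in\mathbb Z[A^{\pm1}][z]$, where $z$ is the core circle.

Much of what is known about the topological meaning of this grading comes from spectral sequences. Roberts \cite{Rob} related $\AKh$ to Heegaard Floer homology, and Xie \cite{Xie} related it to instanton homology. Xie and Zhang \cite{XZ} deduced that the top annular grading is at least the minimum of $2g(S)+|S\cap L|$ over meridional surfaces $S$. Yang \cite{Yang} related $\AKh(L)$ to the Khovanov homology of the union of $L$ with its axis, and used this to classify annular links of minimal rank. The main open problem is whether the top grading is determined by meridional \emph{disks}.

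\begin{defn}
The \emph{wrapping number} $\wrap(L)$ is the minimal intersection number of $L$ with a meridional disk. For a field $\F$, let $\deg_\F L$ be the largest annular grading in which $\AKh(L;\F)$ is nonzero. Then
\[\deg_z\langle L\rangle\le\deg_\F L\le\wrap(L).\]
We call $L$ \emph{sharp} if $\deg_z\langle L\rangle=\wrap(L)$, and \emph{$\F$-sharp} if $\deg_\F L=\wrap(L)$.
\end{defn}

Hoste and Przytycki \cite{HP} conjectured that every annular link is sharp, and proved this for adequately wrapped links. Ren \cite{Ren} recently gave a counterexample. Grigsby's categorified conjecture, that annular Khovanov homology always detects the wrapping number, has been verified for several families by Martin \cite{Mar} and for alternating links by Daniels and Zhang \cite{DZ}.

The results below fall short of Grigsby's conjecture, which remains open. They constrain where a counterexample to either conjecture can lie.

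A \emph{site} of $L$ is a ball $B$ which meets $L$ in a trivial two-string tangle. We write $L_X$ for the link obtained by replacing this tangle with a four-ended tangle $X$, and $L_r$ when $X$ is the rational tangle of slope $r\in\mathbb Q\cup\{\infty\}$.

\begin{thm}\label{neighbor}
Every annular link $L$ with $\wrap(L)>0$ has a site such that, for all slopes $r$ with at most one exception, $L_r$ is sharp and $\wrap(L_r)=\wrap(L)$. In particular, one crossing change turns $L$ into a sharp link with the same wrapping number.
\end{thm}

If $L$ is a counterexample to either conjecture, then the exceptional slope is that of $L$ itself.

For $n,k\ge1$, let $C$ be the crossingless tangle with $n$ vertical strands and $k$ adjacent cups, and let $C^*$ be its reflection. For a braid $\beta\in B_{n+2k}$, let $L(\beta)$ be the annular closure of $C^*\beta C$. Every annular link with wrapping number $n$ has this form for some $k$.

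\begin{thm}\label{random}
Let $\mu$ be a finitely supported symmetric probability measure on $B_{n+2k}$ whose support contains the identity and generates the group. Let $\beta_\ell$ have law $\mu^{*\ell}$. As $\ell\to\infty$, the probability that $L(\beta_\ell)$ is sharp with wrapping number $n$ tends to $1$.
\end{thm}

The next theorem applies to every site, including those where the bracket gives no information. It parallels Gabai's theorem that, under suitable hypotheses, at most one Dehn filling lowers the Thurston norm \cite{Gab}, and the skein theorem of Scharlemann and Thompson \cite{ST}. We say that $X$ is \emph{split along $r$} if the curve in $\partial B$ that bounds a disk separating the two arcs of the rational tangle $r$ also bounds a disk in $B\setminus X$.

\begin{thm}\label{slope}
Fix a site and a field $\F$, and let $d=\max_r\deg_\F L_r$.
\begin{enumerate}
\item We have $\deg_\F L_X\le d$ for every tangle $X$.
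\item There is at most one slope $r_0$ with $\deg_\F L_{r_0}<d$.
\item If $r_0$ exists, then $\deg_\F L_X<d$ if and only if $X$ is split along $r_0$.
\end{enumerate}
\end{thm}

\begin{cor}\label{closure}
Let $w$ be the minimal intersection number of $L$ with a meridional disk that misses the site. Suppose that $\deg_\F L_r=w$ for some slope $r$. Then $\wrap(L_s)<w$ for at most one slope $s$. If such an $s$ exists, then $L_X$ is $\F$-sharp with wrapping number $w$ for every tangle $X$ which is not split along $s$.
\end{cor}

By Theorem \ref{slope}, Grigsby's conjecture predicts a positive answer to the following question, which we could not decide.

\begin{quest}
Is $\wrap(L_r)$ independent of $r$ at every site, apart from at most one slope where it is smaller?
\end{quest}

Section 2 recalls the tools. Section 3 proves Theorem \ref{slope} and its corollary, and Section 4 proves Theorems \ref{neighbor} and \ref{random}.

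\section{Review on annular invariants}

\subsection{The Kauffman bracket}

Take $A\in\C$ transcendental and put $\delta=-A^2-A^{-2}$. Fix $n,k\ge1$ and let $M=n+2k$. Let $W$ be the vector space spanned by the crossingless $(n,M)$-tangles without circles, modulo those with fewer than $n$ through strands. Then
\[\dim W=\binom Mk-\binom M{k-1}\ge2.\]
The braid group acts on $W$ by $\rho(\sigma_i)=A+A^{-1}e_i$, where the $e_i$ are the Temperley--Lieb generators.

Let $v\in W$ be the class of $C$. Let $\varphi(u)$ be the coefficient of the identity tangle in $C^*u$. This functional is nonzero, since $\varphi(v)=\delta^k$. The closure of a crossingless tangle with fewer than $n$ through strands has fewer than $n$ essential circles. Hence
\begin{equation}\label{top}
\text{the coefficient of $z^n$ in }\langle L(\beta)\rangle\text{ is }\varphi(\rho(\beta)v).
\end{equation}
Ren uses this description for $k=1$, where $\rho$ is the Burau representation \cite{Ren}. We need the following case of a theorem of Kuperberg, which extends work of Freedman, Larsen and Wang \cite{FLW}.

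\begin{thm}[\cite{Kup}]\label{dense}
The image of $B_M$ in $\PGL(W)$ is Zariski dense.
\end{thm}

Let $\mathbf 1$ and $e$ be the two crossingless four-ended tangles. The bracket of the rational tangle of slope $r$ has the form $f_r\mathbf 1+g_re$. At $A=\exp(\pi i/4)$ the ratio $[f_r:g_r]$ determines $r$ \cite{GK}. This gives the following fact.

\begin{lem}\label{rational}
The vectors $(f_r,g_r)$ are nonzero and pairwise non-proportional over $\mathbb Q(A)$.
\end{lem}

\subsection{Annular Khovanov homology}

Bar-Natan \cite{BN} assigns to a tangle $X$ a complex of crossingless tangles and dotted cobordisms. Over a field, delooping and Gaussian elimination \cite{BN2} make it homotopy equivalent to a finite \emph{minimal complex}. Its summands are shifted crossingless tangles without circles, and no entry of its differential is an isomorphism.

The only cobordisms of degree zero between such tangles are multiples of identities, and all other degrees have the same sign as that of a saddle. So every nonzero entry of a minimal complex strictly increases the quantum shift.

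Fix an annular diagram with a rectangular hole, and an integer $d$. Filling the hole and taking the part of the annular chain complex in annular gradings $\ge d$ defines an additive functor $F$. It respects Bar-Natan's local relations, because the annular functor is the associated graded of Khovanov's functor. It also respects the quantum grading. Applied to a minimal complex of $X$, it gives a complex $F(X)$ whose homology is $\AKh(L_X;\F)$ in annular gradings $\ge d$.

Write $\widehat X$ for the annular closure of $X$. We use one consequence of gauge theory.

\begin{thm}[\cite{Xie,XZ}]\label{ball}
If $\AKh(L;\C)$ is supported in annular grading $0$, then some meridional disk is disjoint from $L$.
\end{thm}

\section{The case of a single site}

The main step is a version of Nakayama's lemma.

\begin{prop}\label{nak}
Suppose that $F(e)$ is acyclic and $F(\mathbf 1)$ is not. For a four-ended tangle $X$, the following are equivalent:
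\begin{enumerate}
\item $F(X)$ is not acyclic;
\item a minimal complex of $X$ has a shifted copy of $\mathbf 1$ as a summand;
\item $\deg_\F\widehat X=2$.
\end{enumerate}
\end{prop}

\begin{proof}
Filter $F(X)$ by the quantum shifts of the summands of the minimal complex. Each graded piece is a direct sum of shifted copies of $F(\mathbf 1)$ and $F(e)$. If (2) fails, then every piece is acyclic, so (1) fails.

Suppose that (2) holds. Let $s$ be the least shift of a summand $\mathbf 1$. Let $j$ be the least quantum degree in which $F(\mathbf 1)$ has homology, and restrict $F(X)$ to quantum degree $j+s$. The pieces of shift less than $s$ involve only $F(e)$, so they are acyclic. The pieces of shift greater than $s$ are acyclic in this degree by the choice of $j$. The piece of shift $s$ is not acyclic. Hence (1) holds.

Finally, the functor given by annular closure in annular grading $2$ sends $e$ to $0$ and $\mathbf 1$ to $\F$. Applying the equivalence just proved to this functor shows that (2) and (3) are equivalent.
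\end{proof}

\begin{lem}\label{split}
We have $\deg_\F\widehat X<2$ if and only if $X$ is split along the slope of $e$.
\end{lem}

\begin{proof}
If $X$ is split in this way, then $\wrap(\widehat X)=0$.

Conversely, suppose that $\deg_\F\widehat X<2$. All annular gradings are even, and the homology is symmetric under negating the annular grading. By the universal coefficient theorem, $\AKh(\widehat X;\C)$ is therefore supported in grading $0$. Theorem \ref{ball} gives a meridional disk $\Delta$ disjoint from $\widehat X$.

Let $D$ be the twice-punctured meridional disk along which $X$ was closed up. Choose $\Delta$ transverse to $D$, with $\partial\Delta\cap\partial D=\emptyset$, and with as few intersection circles as possible. Each circle bounds an unpunctured disk in $\Delta$, so it encloses an even number of punctures in $D$.

If some circle encloses no puncture, surgery of $\Delta$ along an innermost such circle removes an intersection. Otherwise, take the outermost circle $c$ in $D$, if there is one. The unpunctured annulus between $c$ and $\partial D$, together with the subdisk of $\Delta$ bounded by $c$, is a meridional disk. After a small isotopy it has fewer intersections with $D$. Thus $\Delta\cap D=\emptyset$, and $\Delta$ is the required splitting disk.
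\end{proof}

\begin{proof}[Proof of Theorem \ref{slope}]
The maximum $d$ exists, because some meridional disk misses the site. Both crossingless fillings have degree at most $d$. The filtration used in Proposition \ref{nak}, applied in annular gradings $\ge d+1$, proves (1).

Suppose that $\deg_\F L_{r_0}<d$. Reparametrize the site so that the rational tangle $r_0$ is $e$, and choose a diagram in which the site is a rectangle. Form $F$ using annular gradings $\ge d$. Then $F(e)$ is acyclic. If $F(\mathbf 1)$ were also acyclic, every $F(X)$ would be, contrary to the choice of $d$. So Proposition \ref{nak} applies, and together with Lemma \ref{split} it proves (3).

For a slope $r\ne r_0$, Lemma \ref{rational} gives $f_r\ne0$. The minimal complex of this tangle therefore contains $\mathbf 1$, and $\deg_\F L_r=d$. This proves (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{closure}]
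For every $X$ we have $\deg_\F L_X\le\wrap(L_X)\le w$, so $d=w$. A slope $s$ with $\wrap(L_s)<w$ must be the unique slope $r_0$ of Theorem \ref{slope}. If $X$ is not split along $s$, then $\deg_\F L_X=w$, and both inequalities are equalities.
\end{proof}

\section{Generic links}

\begin{proof}[Proof of Theorem \ref{neighbor}]
Let $n=\wrap(L)$. Cut $L$ along a minimal meridional disk and put the resulting tangle in bridge position. After adding a cancelling maximum and minimum if necessary, we have $L=L(\beta)$ with $k\ge1$.

Let $\mathfrak g\subset\End(W)$ be the span of the operators $\rho(g)e_1\rho(g)^{-1}$ for $g\in B_M$. By Theorem \ref{dense}, it is invariant under conjugation by $\PGL(W)$. The operator $e_1$ is not scalar, since otherwise every braid would act by a scalar. The representation $\End(W)$ is the sum of the scalars and the nontrivial irreducible representation $\mathfrak{sl}(W)$. Hence $\mathfrak g\supset\mathfrak{sl}(W)$, and $\mathfrak gv=W$. Since $\varphi\circ\rho(\beta)\ne0$, there is a braid $g$ with
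\[b:=\varphi\bigl(\rho(\beta)\rho(g)e_1\rho(g)^{-1}v\bigr)\ne0.\]

Write $L$ as the closure of $C^*\beta g\cdot g^{-1}C$. Take as the site a small ball around the first two strands, between $g$ and $g^{-1}$. It misses the minimal disk, so $\wrap(L_r)\le n$ for every $r$. Put $a=\varphi(\rho(\beta)v)$. As in \eqref{top}, the coefficient of $z^n$ in $\langle L_r\rangle$ is
\[f_ra+g_rb.\]
Since $(a,b)\ne(0,0)$, Lemma \ref{rational} shows that this vanishes for at most one slope. For every other slope,
\[n=\deg_z\langle L_r\rangle\le\wrap(L_r)\le n.\]
The fillings $\sigma_1^2$ and $\sigma_1^{-2}$ each differ from $L$ by one crossing change, and at least one of them is not exceptional.
\end{proof}

The braid $g$ can always be taken from a list of at most $(\dim W)^2$ braids that depends only on $n$ and $k$: choose the list so that the corresponding conjugates of $e_1$ form a basis of $\mathfrak g$.

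\begin{proof}[Proof of Theorem \ref{random}]
We adapt Furstenberg's argument for stationary measures \cite{Fur}. By \eqref{top}, it suffices to show that the probability of $\rho(\beta_\ell)v\in\ker\varphi$ tends to $0$.

Suppose that it does not. Choose a nonprincipal ultrafilter along which this probability has a positive limit. For $S\subset W$, let $\nu(S)$ be the limit along this ultrafilter of the probability that $\rho(\beta_\ell)v\in S$. Then $\nu$ is a finitely additive probability measure, with $\nu(\{0\})=0$ and $\nu(\ker\varphi)>0$.

Write $\mu=t\delta_1+(1-t)\mu'$ with $0<t<1$, where $\delta_1$ is the point mass at the identity. Expanding binomially gives $\|\mu^{*(\ell+1)}-\mu^{*\ell}\|_1\to0$. Therefore
\begin{equation}\label{stat}
\nu(S)=\sum_g\mu(g)\,\nu(\rho(g)^{-1}S).
\end{equation}

Let $m$ be the least dimension of a subspace of positive mass. Then $0<m<\dim W$. Two distinct $m$-dimensional subspaces meet in a null set, so the masses of all such subspaces sum to at most $1$. The largest mass is thus attained on a finite nonempty set $\mathcal U$ of subspaces.

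By \eqref{stat}, the set $\mathcal U$ is preserved by the support of $\mu$, and hence by $B_M$. So a subgroup of finite index preserves a proper nonzero subspace of $W$. Since $\PGL(W)$ is connected, this subgroup is still Zariski dense by Theorem \ref{dense}. This is a contradiction.
\end{proof}

\end{document}
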